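\documentclass[a4paper,reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ba}{\mathbf{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{step}[theorem]{Step}

\begin{document}

\title[The Guan--Li flow through singularities]{Continuation through singularities and unconditional convergence of the Guan--Li mean curvature flow on warped product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Guan--Li flow is known to converge to a slice of a warped product when the warping function is log-concave, and it may blow up in finite time otherwise. We prove that for every warping function and every closed base manifold, the flow has exactly one continuation through its singularities which preserves volumes and inclusions. Under this continuation, every graph becomes smooth after a time independent of the graph, and then converges exponentially to a slice. We also show that the continued flow can multiply the area by an arbitrarily large factor, in spaces where the area of every classical solution is nonincreasing.
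\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Let $(B,g)$ be a closed, connected Riemannian manifold of dimension $n\ge1$, $I=[r_-,r_+]$ be a compact interval, and $\phi\in C^\infty(I,(0,\infty))$. On $N:=B\times I$, we consider the metric and the conformal Killing field
$$\overline g=\phi(r)^2g+dr^2\qquad\text{and}\qquad X=\phi(r)\partial_r.$$
The flow of Guan and Li~\cite{GL} and Guan, Li, and Wang~\cite{GLW} (see Cant~\cite{Cant} for curves) moves a hypersurface $M$ with normal velocity
$$n\phi'-H\langle X,\overline\nu\rangle=\divergence_MX^\top,$$
where $\overline\nu$ is the outward unit normal, $H$ is the mean curvature, and $X^\top$ is the tangential part of $X$. For graphs $r=\rho(x,t)$ over $B$, it reads
\begin{equation}\label{Eq1}
\phi(\rho)^n\,\partial_t\rho=\divergence\bigg(\frac{\phi(\rho)^n\,\nabla\rho}{\sqrt{\phi(\rho)^2+|\nabla\rho|^2}}\bigg),
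\end{equation}
where the operators are those of $g$. Every $\rho_0\in C^\infty(B,I)$ gives rise to a unique smooth solution on a maximal time interval, which we call the classical solution. Classical solutions remain in $I$, satisfy the comparison principle, and preserve the volume of
$$\Omega_\rho:=\{(x,r)\in N:\ r<\rho(x)\}.$$

\smallskip
The basic result on the long time behavior of \eqref{Eq1} is the following:

\begin{theorem}\label{Th0} (Guan and Li~\cite{GL}, Guan, Li, and Wang~\cite{GLW})
Assume that $n\ge2$ and that for some $K>0$, we have $\Ric_g\ge(n-1)Kg$ and $\phi'^2-\phi\phi''\le K$ in $I$. Then the area of every classical solution is nonincreasing. If moreover
\begin{equation}\label{Eq2}
\phi'^2-\phi\phi''\ge0\quad\text{in }I,
\end{equation}
then every classical solution is global and converges exponentially to a constant.
\end{theorem}

This theorem yields an isoperimetric inequality for graphs in $N$. The upper bound on $\phi'^2-\phi\phi''$ expresses the stability of the slices. The lower bound \eqref{Eq2} is needed only for the gradient estimate, and it excludes for instance the part of the Schwarzschild manifold which lies inside the photon sphere.

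\smallskip
V\'etois~\cite{Vet} studied what happens without \eqref{Eq2} when $B=\S^n$. He proved global existence and convergence for initial data with small $C^{0,1/2}$ seminorm. For $n=1$ and $\phi$ even with $\phi''(0)>0$, he also constructed solutions whose gradient blows up in finite time, although their initial $C^{0,\sigma}$ seminorm is arbitrarily small for a given $\sigma<1/2$. Three questions remain. Can the flow be continued after blow-up? Do large data converge? Does the area keep decreasing? We answer all three.

\smallskip
Let $\cG$ be the set of measurable functions $\rho:B\to I$, modulo null sets, with the $L^1$ topology. We call {\it continuation of the flow} any semigroup $(S_t)_{t\ge0}$ of maps from $\cG$ to $\cG$ with the following properties:
\begin{enumerate}
\item[(S1)] if $\rho_0$ is smooth, then $S_t\rho_0$ is the classical solution of \eqref{Eq1} as long as the latter exists;
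\item[(S2)] $\Omega_{S_t\rho_0}$ and $\Omega_{\rho_0}$ have the same volume;
\item[(S3)] if $\rho_0\le\widetilde\rho_0$, then $S_t\rho_0\le S_t\widetilde\rho_0$.
\end{enumerate}
No equation is prescribed after the first singular time. If $\rho\in\cG$ has bounded variation, then we let $M_\rho\subset N$ be the reduced boundary of $\{r<\rho(x)\}$ in $B\times\R$, namely the graph of $\rho$ together with its vertical parts, and $|M_\rho|$ be its area. Otherwise, we set $|M_\rho|:=\infty$. Our first result requires no assumption on $\phi$ or $g$:

\begin{theorem}\label{Th1}
The flow has exactly one continuation $(S_t)_{t\ge0}$. Moreover, for every $\rho_0\in\cG$, the curve $\rho(t)=S_t\rho_0$ is the only element of $C([0,\infty),\cG)$ such that $\rho(0)=\rho_0$, $|M_{\rho(\cdot)}|\in L^1_{\rm loc}([0,\infty))$, and
\begin{equation}\label{Eq3}
\int_{\Omega_{\rho(t_2)}}\eta-\int_{\Omega_{\rho(t_1)}}\eta\le-\int_{t_1}^{t_2}\int_{M_{\rho(t)}}\big\langle\overline\nabla\eta,X^\top\big\rangle\,dA\,dt
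\end{equation}
for all $0\le t_1<t_2$ and all $\eta\in C^\infty(N)$ such that $\partial_r\eta\ge0$.
\end{theorem}

Theorem~\ref{Th1} is proved in Section~\ref{Sec2}. In a volume coordinate, \eqref{Eq1} is a diffusion equation with saturated flux, and \eqref{Eq3} is an entropy condition, written in the kinetic style of Lions, Perthame, and Tadmor~\cite{LPT}. Discontinuous solutions of such equations were studied by Bertsch and Dal Passo~\cite{BDP} in dimension one. Andreu, Caselles, and Maz\'on~\cite{ACM1,ACM2} proved existence and uniqueness of entropy solutions in Euclidean domains, and the well-posedness of \eqref{Eq3} is a counterpart of their theory on manifolds. The main point of Theorem~\ref{Th1} is that finite area and the entropy condition need not be postulated, since they are forced by (S1)--(S3). For related characterizations of entropy solutions of conservation laws and of degenerate parabolic equations, see~\cite{AKR,PS,Por}.

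\smallskip
Our main result shows that convergence holds without \eqref{Eq2}, without curvature assumptions, and without smallness of the data. We let $\lambda_1$ be the first positive eigenvalue of $-\Delta$ on $B$.

\begin{theorem}\label{Th2}
There exist constants $T_*$ and $(C_k)_{k\ge0}$, depending only on $B$, $g$, $I$, and $\phi$, such that for every $\rho_0\in\cG$, the function $(x,t)\mapsto S_t\rho_0(x)$ is a smooth solution of \eqref{Eq1} in $B\times[T_*,\infty)$ and
$$\|S_t\rho_0-\rho_\infty\|_{C^k(B)}\le C_ke^{-\lambda_1t/\phi(\rho_\infty)}\qquad\forall t\ge T_*,\ k\ge0,$$
where $\rho_\infty$ is the constant for which $\Omega_{\rho_\infty}$ and $\Omega_{\rho_0}$ have the same volume.
\end{theorem}

In particular, the singularities found in~\cite{Vet} all disappear in finite time. Eventual regularity was known for the parabolic minimal surface equation, which corresponds to constant $\phi$ (see Bellettini, Novaga, and Orlandi~\cite{BNO}), and for some saturated equations in dimension one (see~\cite{BDP,CCCSS}). We prove Theorem~\ref{Th2} in Section~\ref{Sec3}. Like~\cite{Vet}, we use the two-point maximum principle of Andrews and Clutterbuck~\cite{AC1,AC2}. However, we apply it to $\rho$ rather than to the conformal height, and with a modulus of continuity which has a jump at the origin and exponent $2/3$. These choices allow us to close the jumps of the solution in every dimension.

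\smallskip
The answer to the third question is negative:

\begin{theorem}\label{Th3}
Assume that $n\ge2$ and $(B,g)$ is the unit sphere $\S^n$. For all $\epsilon,\Lambda>0$, there exist an interval $I$, a nondecreasing $\phi\in C^\infty(I,(0,\infty))$ with $|\phi'^2-\phi\phi''|\le\epsilon$, a function $\rho_0\in C^\infty(\S^n,I)$, and a time $t>0$ such that
$$|M_{S_t\rho_0}|>\Lambda\,|M_{\rho_0}|.$$
\end{theorem}

The proof is given in Section~\ref{Sec4}. When $\epsilon\le1$, the first part of Theorem~\ref{Th0} applies to these spaces, so the area can only grow after a singularity has formed. By Theorem~\ref{Th1}, no other choice of continuation can prevent this. Thus \eqref{Eq2} is unnecessary for convergence, but it cannot simply be dropped from the proof of the isoperimetric inequality by this flow. We make no claim here on the isoperimetric inequality itself.

\section{Proof of Theorem~\ref{Th1}}\label{Sec2}

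In Sections~\ref{Sec2} and~\ref{Sec3}, $C$ and $c$ denote positive constants which depend only on $B$, $g$, $I$, and $\phi$, unless otherwise stated. We work in the volume coordinate
$$s=V(r):=\int_{r_-}^r\phi^n\in[0,L],\qquad L:=V(r_+),$$
and we set $u:=V(\rho)$, $a:=\phi^n\circ V^{-1}$, and $b:=\phi^{n+1}\circ V^{-1}$. We identify $\cG$ with the set of measurable functions $u:B\to[0,L]$. Then (S2) is the conservation of $\int_Bu$, and \eqref{Eq1} is the case $\varepsilon=0$ of
\begin{equation}\label{Visc}
\partial_tu=\cA u+\varepsilon\Delta u,\qquad\cA u:=\divergence\ba(u,\nabla u),\qquad\ba(s,p):=\frac{a(s)\,p}{\sqrt{b(s)^2+|p|^2}}\,.
\end{equation}
For $\varepsilon\in(0,1]$, this equation is uniformly parabolic and $\partial_s\ba$ is bounded. Hence it has a unique global smooth solution, with values in $[0,L]$, for every smooth initial value in $\cG$ (see~\cite[Chapter~V]{LSU}).

\smallskip
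For $u\in\cG\cap BV(B)$, we let $\mu_u$ and $\nu_u=(\nu_u',\nu_u^0)\in TB\times\R$ be the perimeter measure and the outward unit normal of $\{s<u(x)\}$ in $B\times\R$, for the product metric. We write $\|\mu_u\|$ for the total mass. The projections to $B$ of $\nu_u\mu_u$ and $\mu_u$ are the vector measure $(-Du,dx)$ and its total variation, respectively (see~\cite[Chapter~14]{Giu}). In particular, $\nu_u$ depends only on $x$. Moreover, $\nu_u^0\ge0$ and
\begin{equation}\label{Horiz}
\int f\,\nu_u^0\,d\mu_u=\int_Bf(x,u(x))\,dx
\end{equation}
for all bounded Borel functions $f$. For $\eta\in C^\infty(B\times[0,L])$, we write
$$d\eta:=(\nabla\eta,\partial_s\eta)\qquad\text{and}\qquad[\eta,u]:=\int_B\int_0^{u(x)}\eta(x,s)\,ds\,dx.$$

\smallskip
On $T_xB\times\R$, we use the scalar product $(\xi,\zeta)_s:=\xi'\cdot\zeta'+b(s)^2\xi^0\zeta^0$, its norm $|\cdot|_s$, and the functions
\begin{align*}
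\Psi(s,\xi,\zeta)&:=a(s)\bigg(\zeta^0|\xi|_s-\xi^0\frac{(\xi,\zeta)_s}{|\xi|_s}\bigg),\\
\Psi_0(s,\xi,\zeta)&:=a(s)\big(\zeta^0|\xi|_s-\xi^0|\zeta|_s\big).
\end{align*}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{PsiIneq}
-\Psi(s,\zeta,\xi)\le\Psi_0(s,\xi,\zeta)\qquad\text{if }\zeta^0\ge0.
\end{equation}
In the coordinates $(x,s)$, the volume element of $N$ is $dx\,ds$, the metric on covectors is $\phi^{-2}(\cdot,\cdot)_s$, and $X=b\,\partial_s$. Therefore, on $M_\rho$,
\begin{equation}\label{Area}
dA=\phi^{-1}|\nu_u|_s\,d\mu_u\quad\text{and}\quad\big\langle\overline\nabla\eta,X^\top\big\rangle\,dA=\Psi(s,\nu_u,d\eta)\,d\mu_u.
\end{equation}

\smallskip
Given $\varepsilon\ge0$, we say that $u\in C([0,T],\cG)$ is an {\it $\varepsilon$--solution} if $\int_0^T\|\mu_u\|\,dt<\infty$ and
\begin{equation}\label{Entropy}
[\eta,u(t)]\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\bigg(-\int\Psi(s,\nu_u,d\eta)\,d\mu_u+\varepsilon\|\nabla\eta\|_\infty\|\mu_u\|\bigg)dt
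\end{equation}
for all $0\le t_1<t_2\le T$ and all smooth $\eta$ with $\partial_s\eta\ge0$. By \eqref{Area}, this is \eqref{Eq3} when $\varepsilon=0$. If $u$ is smooth, then
$$\int\Psi(s,\nu_u,d\eta)\,d\mu_u=\int_B\ba(u,\nabla u)\cdot\nabla\big(\eta(x,u(x))\big)\,dx.$$
Multiplying \eqref{Visc} by $\eta(x,u)$, we see that its smooth solutions are $\varepsilon$--solutions. For $\eta=s$, we have $\Psi(s,\nu_u,d\eta)=a|\nu_u'|^2/|\nu_u|_s\ge c\,(1-\nu_u^0)$. Hence every $\varepsilon$--solution satisfies
\begin{equation}\label{Mass}
\int_0^t\|\mu_u\|\le C(1+t).
\end{equation}

\smallskip
We will double the variables as Kruzhkov~\cite{Kru} and Kuznetsov~\cite{Kuz} do, using the approximation of $|s|$ due to Yamada and Watanabe~\cite{YW}. For $\delta\in(0,1)$, we choose a smooth, even, convex function $\beta$ such that $\beta(0)=0$, $\beta''$ is supported in $[-\delta,\delta]$, and
$$\int_\R\beta''=2,\qquad|s|\,\beta''(s)\le\delta,\qquad\beta''(0)\ge1/\delta.$$
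This is possible since $1/s$ is not integrable at $0$. Then $|\beta'|\le1$ and $|s|-\delta\le\beta(s)\le|s|$. We also fix a smooth, nonincreasing function $k_0$ on $[0,\infty)$, constant near $0$ and zero on $[1,\infty)$, such that $\int_{\R^n}k_0(|z|)\,dz=1$. For $\tau>0$ small with respect to the injectivity radius, we set
$$k(x,y):=\tau^{-n}k_0(\dist(x,y)/\tau),$$
so that $\int_Bk(x,y)\,dy=1+O(\tau^2)$. For $u,v\in\cG$, we define
\begin{align*}
G(u,v)&:=\iint_{B\times B}k(x,y)\,\beta(u(x)-v(y))\,dx\,dy,\\
\eta_v(x,s)&:=\int_Bk(x,y)\,\beta'(s-v(y))\,dy,\\
m_\tau(v)&:=\iint_{B\times B}k(x,y)\,|v(x)-v(y)|\,dx\,dy.
\end{align*}
We have $\partial_s\eta_v\ge0$, $|\nabla\eta_v|\le C/\tau$, and $m_\tau(v)\to0$ as $\tau\to0$. The map $v\mapsto\eta_v$ is continuous from $\cG$ to $C^2$, and
\begin{equation}\label{Incr}
G(\widetilde u,\widetilde v)-G(u,v)=\big([\eta_v,\widetilde u]-[\eta_v,u]\big)+\big([\eta_{\widetilde u},\widetilde v]-[\eta_{\widetilde u},v]\big).
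\end{equation}

\smallskip
We begin with an estimate which does not involve time:

\begin{step}\label{St21}
For all $u,v\in\cG\cap BV(B)$, we have
$$\int\Psi_0(s,d\eta_v,\nu_u)\,d\mu_u+\int\Psi_0(s,d\eta_u,\nu_v)\,d\mu_v\le C(\delta+\tau)\big(\|\mu_u\|+\|\mu_v\|\big).$$
\end{step}

\begin{proof}[Proof of Step~\ref{St21}]
Let $\Pi_{xy}$ be the parallel transport from $x$ to a nearby point $y$, extended by the identity on the factor $\R$. For $e\in T_xB$, we have
$$e\cdot\nabla_xk=-\Pi_{xy}e\cdot\nabla_yk\quad\text{and}\quad|\divergence_y(\Pi_{xy}e)|\le C\dist(x,y)|e|.$$
The derivative of $y\mapsto\beta'(s-v(y))$ is the projection to $B$ of the measure $\beta''(s-\sigma)\nu_v'\,d\mu_v(y,\sigma)$. An integration by parts, the bound $|\beta'|\le1$, and \eqref{Horiz} thus give
\begin{equation}\label{Deta}
d\eta_v(x,s)=\int k(x,y)\,\beta''(s-\sigma)\,\Pi_{yx}\nu_v(y)\,d\mu_v(y,\sigma)+O(\tau),
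\end{equation}
where the error term is uniform in $\delta$ and $v$. The function $\Psi_0(s,\cdot,\nu_u)$ is convex, positively homogeneous, and Lipschitz. By Jensen's inequality, the first integral in the statement is therefore at most
$$\iint k(x,y)\,\beta''(s-\sigma)\,\Psi_0(s,\Pi_{yx}\nu_v,\nu_u)\,d\mu_v(y,\sigma)\,d\mu_u(x,s)+C\tau\|\mu_u\|.$$
The same holds with $u$ and $v$ exchanged. Since $\Psi_0$ is antisymmetric in its last two arguments, the sum of the two double integrals involves
$$\Psi_0(s,\Pi_{yx}\nu_v,\nu_u)-\Psi_0(\sigma,\Pi_{yx}\nu_v,\nu_u)\le C|s-\sigma|\,(\nu_u^0+\nu_v^0).$$
We conclude by using $|s-\sigma|\,\beta''(s-\sigma)\le\delta$ and the estimate
$$\iint k\,(\nu_u^0+\nu_v^0)\,d\mu_v\,d\mu_u\le C\big(\|\mu_u\|+\|\mu_v\|\big),$$
which follows from \eqref{Horiz}.
\end{proof}

This leads to a stability estimate:

\begin{step}\label{St22}
If $u$ is an $\varepsilon$--solution and $v$ is an $\varepsilon'$--solution, then
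$$\|u(t)-v(t)\|_{L^1}\le\|u(0)-v(0)\|_{L^1}+2m_\tau(v(0))+C(1+t)\Big(\tau+\frac{\varepsilon+\varepsilon'}{\tau}\Big).$$
\end{step}

\begin{proof}[Proof of Step~\ref{St22}]
On each interval of a partition of $[0,t]$, we estimate the two terms of \eqref{Incr} by \eqref{Entropy}. We let the mesh tend to $0$, using dominated convergence and the continuity of $t\mapsto\eta_{u(t)},\eta_{v(t)}$. By \eqref{PsiIneq}, Step~\ref{St21}, and \eqref{Mass}, we obtain
\begin{equation}\label{GEst}
G(u(t),v(t))\le G(u(0),v(0))+C(1+t)\Big(\delta+\tau+\frac{\varepsilon+\varepsilon'}{\tau}\Big).
\end{equation}
On the other hand,
$$\big|G(u,v)-\|u-v\|_{L^1}\big|\le m_\tau(v)+C(\delta+\tau)$$
and $G(v,v)\le m_\tau(v)\le G(v,v)+C\delta$. It suffices to apply \eqref{GEst} to the pairs $(u,v)$ and $(v,v)$, and to let $\delta\to0$.
\end{proof}

\begin{step}\label{St23}
Let $u_0\in\cG$, and let $u_j$ be smooth solutions of \eqref{Visc} with $\varepsilon=\varepsilon_j>0$ such that $\varepsilon_j\to0$ and $u_j(0)\to u_0$ in $\cG$. Then $u_j$ converges in $C([0,T],\cG)$ for all $T>0$. The limit depends only on $u_0$ and defines a continuation of the flow.
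\end{step}

\begin{proof}[Proof of Step~\ref{St23}]
We apply Step~\ref{St22} to $u_i$ and $u_j$, and we let first $i,j\to\infty$ and then $\tau\to0$. This shows that $(u_j)$ is a Cauchy sequence. The same argument shows that its limit $S_tu_0$ does not depend on the approximation, that $S_t$ is an $L^1$ contraction, and that (S1) holds. Since $u_j(t+\cdot)$ is an admissible approximation for the initial value $S_tu_0$, the maps $S_t$ form a semigroup. Property (S2) passes to the limit. Finally, (S3) follows from the identity $2\int(u-v)_+=\|u-v\|_{L^1}+\int(u-v)$.
\end{proof}

From now on, $(S_t)_{t\ge0}$ is an {\it arbitrary} continuation and $u(t):=S_tu_0$. We will prove that $u$ is a $0$--solution. As observed by Crandall and Tartar~\cite{CT}, applying (S2) and (S3) to $\max(v,w)$ gives
\begin{equation}\label{CT}
\int_B(S_tv-S_tw)_+\le\int_B(v-w)_+\qquad\forall v,w\in\cG.
\end{equation}
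Together with (S1), the density of smooth functions, and the semigroup property, this implies that $u\in C([0,\infty),\cG)$.

\smallskip
For a smooth vector field $Y=(Y',Y^0)$ on $B\times[0,L]$ and $v\in\cG$, we define the flux
$$\cF(Y,v):=\int_B\bigg(Y^0(x,v(x))+\int_0^{v(x)}\divergence Y'(x,s)\,ds\bigg)dx.$$
It is continuous in $(Y,v)\in C^1\times\cG$, and it equals $\int Y\cdot\nu_v\,d\mu_v$ when $v\in BV(B)$. If $v$ takes its values in $[s_1,s_2]$, then it depends only on the restriction of $Y$ to $B\times[s_1,s_2]$. To every smooth $\eta$ with $\partial_s\eta>0$, we associate the field
$$Y_\eta:=\partial_s\eta\,\big(\ba(s,p),\ \ba(s,p)\cdot p\big),\qquad\text{where }p:=-\nabla\eta/\partial_s\eta.$$
It satisfies $Y_\eta\cdot\zeta=\Psi(s,d\eta,\zeta)$ for all $\zeta$. Comparing $u$ with the classical solutions which start from the level sets of $\eta$, we obtain:

\begin{step}\label{St24}
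For every smooth $\eta$ with $\partial_s\eta>0$, we have
\begin{equation}\label{Minty}
[\eta,u(t)]\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\cF(Y_\eta,u(t))\,dt\qquad\forall\,0\le t_1<t_2.
\end{equation}
\end{step}

\begin{proof}[Proof of Step~\ref{St24}]
By \eqref{CT}, both sides depend continuously on $u_0$. We may thus assume that $u_0$ takes its values in $[s_1,s_2]\subset(0,L)$, and then so does $u(t)$, by (S1) and (S3). Modifying $\eta$ away from $B\times[s_1,s_2]$, we may also assume that it is independent of $x$ near $s=0$ and $s=L$, with boundary values $\theta_0$ and $\theta_1$. Each level set $\{\eta=\theta\}$, $\theta\in[\theta_0,\theta_1]$, is then the graph of a smooth function $w_\theta\in\cG$. We define
$$E(v,h):=\int_{\theta_0}^{\theta_1}\int_B(v-w_\theta-h\cA w_\theta)_+\,dx\,d\theta.$$
By (S1), $S_hw_\theta=w_\theta+h\cA w_\theta+O(h^2)$ uniformly in $\theta$. Hence \eqref{CT} gives
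\begin{equation}\label{St24Eq1}
E(u(t+h),h)\le E(u(t),0)+O(h^2)
\end{equation}
uniformly in $t$. By Fubini's theorem, $E(v,0)=[\eta,v]-\theta_0\int_Bv$, and by convexity,
\begin{equation}\label{St24Eq2}
E(v,h)\ge E(v,0)-h\int_{\theta_0}^{\theta_1}\int_{\{v>w_\theta\}}\cA w_\theta\,dx\,d\theta.
\end{equation}
Write $\ba$ for the field $\ba(s,p(x,s))$. At the point $(x,s)=(x,w_\theta(x))$, we have $\nabla w_\theta=p$. Since $Y_\eta^0=-\ba\cdot\nabla\eta$, we find
$$\divergence Y_\eta'+\partial_sY_\eta^0=\partial_s\eta\,\big(\divergence\ba+\partial_s\ba\cdot p\big)=\partial_s\eta\ \cA w_\theta.$$
Changing variables from $\theta$ to $s$ and using $Y_\eta^0(x,0)=0$, we see that the double integral in \eqref{St24Eq2} equals $\cF(Y_\eta,v)$. Therefore \eqref{St24Eq1}, \eqref{St24Eq2}, and (S2) give
$$[\eta,u(t+h)]-[\eta,u(t)]\le h\,\cF(Y_\eta,u(t+h))+O(h^2).$$
Summing over a partition of $[t_1,t_2]$ whose mesh tends to $0$, we obtain \eqref{Minty}.
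\end{proof}

Next, we use rapidly oscillating test functions to bound the area:

\begin{step}\label{St25}
For every $T>0$, we have $\int_0^T\|\mu_{u(t)}\|\,dt<\infty$.
\end{step}

\begin{proof}[Proof of Step~\ref{St25}]
We fix $f\in C^\infty(B)$, an open set $U\subset B$ such that $\nabla f\ne0$ on $\overline U$, and a smooth $1$--periodic function $\chi$ such that $\int_0^1\chi'^3\ne0$. In this proof, the constants may also depend on $T$, $f$, $U$, and $\chi$. Given a smooth function $z(x,s,t)$ with $|z|\le1$, we set
$$\eta:=s-\alpha\,z\,\chi\big(f(x)/\alpha+\vartheta\big),\qquad\vartheta\in[0,1].$$
For small $\alpha>0$, we have $\partial_s\eta>0$. Applying \eqref{Minty} along finer and finer partitions, we get
$$[\eta,u]\Big|_0^T-\int_0^T[\partial_t\eta,u]\,dt\le\int_0^T\cF(Y_\eta,u)\,dt.$$
As $\alpha\to0$, the left-hand side tends to $[s,u]\big|_0^T\ge-C$, uniformly in $\vartheta$. We now average in $\vartheta$. We have
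$$d\eta=(-z\chi'\nabla f,1)-\alpha\chi\,dz.$$
By periodicity, the phase $f/\alpha$ disappears from $\int_0^1Y_\eta\,d\vartheta$. This average therefore converges in $C^1$ to a field $Y$ with $|Y^0|\le C$ and $Y'=\Gamma(x,s,z)\nabla f$, where
$$\Gamma(x,s,z):=\int_0^1\frac{a(s)\,z\,\chi'(\vartheta)}{\sqrt{b(s)^2+z^2\chi'(\vartheta)^2|\nabla f|^2}}\,d\vartheta.$$
It follows that, with $C$ independent of the function $z$,
\begin{equation}\label{St25Eq1}
\int_0^T\int_B\int_0^{u}\divergence\big(\Gamma(x,s,z)\nabla f\big)\,ds\,dx\,dt\ge-C.
\end{equation}
Since $\int_0^1\chi'=0$, we have
$$\partial_z\Gamma=-\frac{3a|\nabla f|^2}{2b^3}\,z^2\int_0^1\chi'^3+O(z^4).$$
Hence there exists $z_0\in(0,1)$ such that $\partial_z\Gamma(\cdot,\cdot,z_0)\ne0$ on $\overline U\times[0,L]$. By the implicit function theorem, for every $\zeta\in C_c^\infty(U\times(0,T))$ with $|\zeta|\le c$, the equation $\Gamma(x,s,z)=\Gamma(x,s,z_0)+\zeta(x,t)$ has a smooth solution $z$ such that $|z|\le1$ and $z=z_0$ where $\zeta=0$. For this choice, \eqref{St25Eq1} yields
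$$\int_0^T\int_Bu\,\divergence(\zeta\nabla f)\,dx\,dt\ge-C.$$
We apply this inequality to $\pm\zeta$ and to the coordinate functions of a finite atlas, and we use a partition of unity. We obtain that the spatial derivative of $u$ is a finite measure on $B\times(0,T)$. By slicing, $\int_0^T|Du(t)|(B)\,dt<\infty$, which is the claim.
\end{proof}

By Step~\ref{St25}, the integrand in \eqref{Minty} is $\int\Psi(s,d\eta,\nu_u)\,d\mu_u$ for almost every $t$. It remains to replace it by $-\int\Psi(s,\nu_u,d\eta)\,d\mu_u$. We do this by a version of Minty's monotonicity argument.

\begin{step}\label{St26}
The curve $u$ is a $0$--solution on $[0,T]$ for every $T>0$.
\end{step}

\begin{proof}[Proof of Step~\ref{St26}]
By approximation, it suffices to prove \eqref{Entropy} when $\partial_s\eta>0$. In this proof, the constants may depend on $\eta$ and $T$. On each interval $[t',t'']$ of a partition of $[t_1,t_2]$, we apply \eqref{Minty} to $\eta+(\eta_{u(t')}+\eta_{u(t'')})/2$. Using \eqref{Incr} and letting the mesh tend to $0$, we obtain
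\begin{equation}\label{St26Eq1}
\Big([\eta,u]+\frac12G(u,u)\Big)\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\int\Psi(s,\xi,\nu)\,d\mu_u\,dt,
\end{equation}
where $\xi:=d\eta+d\eta_u$ and $\nu:=\nu_u$. We write $\Psi(s,\xi,\nu)=\Psi_0(s,d\eta_u,\nu)+\cE$, where
$$\cE:=a\bigg(\nu^0\big(|\xi|_s-|d\eta_u|_s\big)-\partial_s\eta\,|\nu|_s+\xi^0\Big(|\nu|_s-\frac{(\xi,\nu)_s}{|\xi|_s}\Big)\bigg).$$
By Step~\ref{St21} with $v=u$, the first term contributes at most $C(\delta+\tau)$ to \eqref{St26Eq1}. For fixed $\delta$, the functions $\xi^0$ and $\cE$ are bounded independently of $\tau$. We claim that if $u=u(t)\in BV(B)$ and $\delta$ is small, then
\begin{equation}\label{St26Eq2}
\limsup_{\tau\to0}\cE\le-\Psi(s,\nu,d\eta)+C\delta\qquad\mu_u\text{--a.e.}
\end{equation}

Let $\overline\mu$ be the projection of $\mu_u$ to $B$, and $(\mu_x)_{x\in B}$ be the probability measures on $[0,L]$ which disintegrate $\mu_u$ over $\overline\mu$. We set
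$$\ell_\tau(x):=\int_Bk(x,y)\,d\overline\mu(y)\qquad\text{and}\qquad w(x,s):=\int\beta''(s-\sigma)\,d\mu_x(\sigma).$$
Since $\beta''>0$ near $0$, we have $w>0$ $\mu_u$--a.e. Averages with weight $k(x,\cdot)$ are convex combinations of averages over balls centered at $x$. Hence \eqref{Deta}, the identity $dx=\nu^0\,d\overline\mu$, and the Besicovitch differentiation theorem (see~\cite[Sections~2.8 and~2.9]{Fed}) give
$$\ell_\tau(x)\to\frac{1}{\nu^0(x)}\in[1,\infty]\qquad\text{and}\qquad\frac{d\eta_u(x,s)}{\ell_\tau(x)}\to w(x,s)\,\nu(x)$$
for $\overline\mu$--a.e.\ $x$. The second limit holds for all $s$, because $w$ is Lipschitz in $s$ uniformly in $x$.

At almost every point where $\nu^0=0$, the direction of $\xi$ therefore tends to that of $\nu$, and so
$$\cE\to-a\,\partial_s\eta\,|\nu|_s=-\Psi(s,\nu,d\eta).$$
At almost every point where $\nu^0>0$, \eqref{Horiz} shows that $\mu_x$ is the Dirac mass at $u(x)$. Hence $d\eta_u\to\ell\nu$ with $\ell:=\beta''(0)/\nu^0\ge1/\delta$. For $\xi=d\eta+\ell\nu$, we have $\xi^0=O(\ell)$,
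$$|\xi|_s-|\ell\nu|_s=\frac{(d\eta,\nu)_s}{|\nu|_s}+O(\ell^{-1}),\quad\text{and}\quad|\nu|_s-\frac{(\xi,\nu)_s}{|\xi|_s}=O(\ell^{-2}).$$
This proves \eqref{St26Eq2}.

We now let $\tau\to0$ in \eqref{St26Eq1}, using Fatou's lemma, Step~\ref{St25}, and the bounds $0\le G(u,u)\le m_\tau(u)$. Letting then $\delta\to0$, we obtain \eqref{Entropy} with $\varepsilon=0$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{Th1}]
A continuation exists by Step~\ref{St23}. By Step~\ref{St26}, the orbits of any continuation are $0$--solutions. Step~\ref{St22} with $\varepsilon=\varepsilon'=0$ and $\tau\to0$ shows that a $0$--solution is determined by its initial value. Both uniqueness assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{Th2}}\label{Sec3}

In view of Step~\ref{St23}, we work with a smooth solution $u=V(\rho)$ of \eqref{Visc} with $\varepsilon\in(0,1]$. All our estimates will be independent of $\varepsilon$ and of the initial value. We let $\overline u=V(\rho_\infty)$ be the mean value of $u$, which is constant in time. For every convex $\Theta\in C^{1,1}(\R)$, an integration by parts gives
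\begin{equation}\label{Diss}
\frac{d}{dt}\int_B\Theta(u)\le-c\int_B\Theta''(u)\frac{|\nabla u|^2}{1+|\nabla u|}\,.
\end{equation}
By approximation, $\int_B\Theta(u)$ is nonincreasing for every convex $\Theta$.

\smallskip
We first show that the oscillation becomes small:

\begin{step}\label{St31}
For every $\vartheta\in(0,1)$, we have $\|u(t)-\overline u\|_{L^\infty}\le\vartheta$ for all $t\ge C\vartheta^{-4(n+1)}$.
\end{step}

\begin{proof}[Proof of Step~\ref{St31}]
Let $T\ge1$. By \eqref{Diss} with $\Theta(s)=s^2$, there is a time in $[0,T]$ at which
$$\int_B\frac{|\nabla u|^2}{1+|\nabla u|}\le\frac CT\,.$$
At this time, the Cauchy--Schwarz inequality gives $\int_B|\nabla u|\le CT^{-1/2}$. By Poincar\'e's inequality and the monotonicity of $\|u-\overline u\|_{L^1}$, we obtain
\begin{equation}\label{St31Eq1}
\|u(T)-\overline u\|_{L^1}\le CT^{-1/2}.
\end{equation}
We now use De Giorgi's iteration. For $j\ge0$, we set
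$$s_j:=\overline u+\vartheta(1-2^{-j}),\quad t_j:=T+1-2^{-j},\quad E_j:=\int_B(u(t_j)-s_j)_+.$$
Let $h:=2^{-j-2}\vartheta$ and $w:=\min((u-s_j-h)_+,h)$. For $t\ge t_j$, we have $\int_Bw\le E_j$ and $|\{w>0\}|\le E_j/h$. We apply \eqref{Diss} with the function $\Theta$ such that $\Theta'(u)=w$ and $0\le\Theta(u)\le h(u-s_j)_+$. Since $q^2/(1+q)\ge q-1$ for $q\ge0$, we find
$$\int_{t_j}^{t_{j+1}}\int_B|\nabla w|\le ChE_j+(t_{j+1}-t_j)\frac{E_j}{h}\,.$$
As $t_{j+1}-t_j\ge h$, there is a time in $[t_j,t_{j+1}]$ at which $\|w\|_{W^{1,1}}\le CE_j/h$. Since $w=h$ on $\{u\ge s_{j+1}\}$, the embedding of $W^{1,1}(B)$ into $L^{1+1/n}(B)$ gives, at this time,
$$E_{j+1}\le L\,|\{u\ge s_{j+1}\}|\le\big(C4^j\vartheta^{-2}E_j\big)^{1+1/n}.$$
It follows that $E_j\to0$ if $E_0\le c\,\vartheta^{2(n+1)}$, and then $u\le\overline u+\vartheta$ for $t\ge T+1$. By \eqref{St31Eq1}, the condition on $E_0$ holds for $T=C\vartheta^{-4(n+1)}$. The lower bound is obtained in the same way.
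\end{proof}

The examples of~\cite{Vet} show that a small oscillation does not prevent blow-up. The next step shows that it nevertheless controls the gradient after a waiting time.

\begin{step}\label{St32}
There exists $h_0>0$, depending only on $B$, $g$, $I$, and $\phi$, such that if $0<h\le h_0$ and $\osc_B\rho(t_0)\le h$, then
$$\|\nabla\rho(t_0+2h)\|_{L^\infty}\le h^{-1/2}.$$
\end{step}

\begin{proof}[Proof of Step~\ref{St32}]
We may assume that $t_0=0$. By the maximum principle, $\osc_B\rho(t)\le h$ for all $t\ge0$. At a point where $q:=|\nabla\rho|>0$, and in an orthonormal frame such that $\nabla\rho=qe_1$, equation \eqref{Visc} reads
\begin{equation}\label{St32Eq1}
\partial_t\rho=A_1(\rho,q)\,\rho_{11}+A_2(\rho,q)\sum_{i=2}^n\rho_{ii}+R(\rho,q),
\end{equation}
where, with $W:=\sqrt{\phi(r)^2+q^2}$,
$$A_1:=\frac{\phi^2}{W^3}+\varepsilon,\qquad A_2:=\frac1W+\varepsilon,\qquad R:=q^2\Big(n\frac{\phi'}{\phi}A_2-\frac{\phi\phi'}{W^3}\Big).$$
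For $q\ge1$ and $A:=q^{-3}+\varepsilon$, we have
\begin{equation}\label{St32Eq2}
A_1\ge cA,\quad A_2\le Cq^2A,\quad\big(\partial_r\sqrt{A_2}\big)^2\le CA,\quad|\partial_rR|\le Cq^4A.
\end{equation}
The third bound is our reason for working with $\rho$: the leading term $1/q$ of $A_2$ does not depend on the height.

We set $d_0:=(2h)^{3/2}$, which is less than the injectivity radius if $h_0$ is small. For $\kappa\in(0,1]$, $d\in(0,d_0]$, and $t\in[0,2h]$, we define
$$\omega(d,t):=(d+\theta(t))^{2/3}+\kappa d^{2/3}+h-t,\qquad\theta(t):=(t-h)_+^{3/2}.$$
Thus $\omega(\cdot,t)$ has a jump at $d=0$, which closes at time $h$. We claim that
$$Z(x,y,t):=\rho(y,t)-\rho(x,t)-\omega(\dist(x,y),t)<0$$
whenever $0<\dist(x,y)\le d_0$ and $0\le t\le2h$.

This holds if $t=0$ or $\dist(x,y)=d_0$, since then $\omega>h$. It also holds near the diagonal, since $\omega\ge\kappa d^{2/3}$ and $\rho$ is smooth. If the claim fails, then there is a first time $t>0$ at which $Z$ vanishes, at a pair $(x,y)$ with $d:=\dist(x,y)\in(0,d_0)$. At this point, $Z$ has a spatial maximum and $\partial_tZ\ge0$.

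Let $\gamma:[0,d]\to B$ be the geodesic from $x$ to $y$, and $(e_i)$ be a parallel orthonormal frame along $\gamma$ with $e_1=\gamma'$. Then $\nabla\rho=qe_1$ at both $x$ and $y$, where
$$q:=\partial_d\omega=q_1+q_2,\qquad q_1:=\tfrac23(d+\theta)^{-1/3},\qquad q_2:=\tfrac23\kappa d^{-1/3}.$$
Since $\theta\le d_0$, we have, for small $h_0$,
\begin{equation}\label{St32Eq3}
q\ge ch^{-1/2}\ge1,\qquad\omega\le Ch,\qquad-\partial_d^2\omega\ge\tfrac98\big(q_1^4+q_2^4\big)\ge\tfrac18q^4.
\end{equation}
Let $\alpha_x,\alpha_y>0$. Moving $x$ and $y$ apart along $\gamma$ with speeds $\alpha_x$ and $\alpha_y$, we obtain
\begin{equation}\label{St32Eq4}
\alpha_y^2\rho_{11}(y)-\alpha_x^2\rho_{11}(x)\le(\alpha_x+\alpha_y)^2\,\partial_d^2\omega.
\end{equation}
For $i\ge2$, we consider the variation $\exp_\gamma(\sigma fe_i)$ of $\gamma$, where $f$ is affine with $f(0)=\alpha_x$ and $f(d)=\alpha_y$. Its length is stationary at $\sigma=0$ and bounds from above the distance between its endpoints. The second variation formula thus gives
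\begin{equation}\label{St32Eq5}
\alpha_y^2\rho_{ii}(y)-\alpha_x^2\rho_{ii}(x)\le q\bigg(\frac{(\alpha_y-\alpha_x)^2}{d}+Cd\max(\alpha_x,\alpha_y)^2\bigg).
\end{equation}
We take for $\alpha_x,\alpha_y$ the values of $\sqrt{A_1}$ at $x,y$ in \eqref{St32Eq4}, and those of $\sqrt{A_2}$ in \eqref{St32Eq5}. Since $\rho(y)-\rho(x)=\omega$ and $\partial_tZ\ge0$, it follows from \eqref{St32Eq1}--\eqref{St32Eq5} that
\begin{equation}\label{St32Eq6}
\partial_t\omega\le A\,\Big(-cq^4+C\Big(\frac{q\,\omega^2}{d}+d\,q^3+\omega\,q^4\Big)\Big).
\end{equation}
If $t\le h$, then $\theta=0$ and $1/d\le Cq^3$, so that $\omega^2/d\le Ch^2q^3$. If $t\ge h$, then
$$\omega=(d+\theta)^{2/3}-\theta^{2/3}+\kappa d^{2/3}\le2d^{2/3},$$
so that $\omega^2/d\le4d_0^{1/3}\le Ch^{1/2}q^3$. In both cases, the sum of the three positive terms in \eqref{St32Eq6} is at most $Ch^{1/2}q^4$. Since $\theta$ is nondecreasing and $A\ge q^{-3}$, we obtain, for small $h_0$,
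$$-1\le\partial_t\omega\le-cAq^4\le-cq\le-ch^{-1/2}.$$
This is impossible if $h_0$ is small enough, and the claim follows. Taking $t=2h$ and letting $\kappa\to0$, we get
$$|\rho(y,2h)-\rho(x,2h)|\le\big(d+h^{3/2}\big)^{2/3}-h\le h^{-1/2}d$$
whenever $d=\dist(x,y)\le d_0$, which gives the gradient bound.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{Th2}]
By Step~\ref{St31}, there exists $T_1\le C$ such that $\osc_B\rho(t)\le h_0$ for all $t\ge T_1$. By Step~\ref{St32}, $|\nabla\rho|\le h_0^{-1/2}$ for all $t\ge T_1+2h_0$. From this time on, \eqref{Visc} is uniformly parabolic with constants independent of $\varepsilon$. The interior H\"older estimates for the gradient and the Schauder estimates (see~\cite[Chapters~IV and~V]{LSU}) then bound all the derivatives of $u$ for $t\ge T_*:=T_1+2h_0+1$, uniformly in $\varepsilon$ and in the initial value. By Step~\ref{St23}, the same bounds hold for $u(t)=S_tu_0$, which is therefore a smooth solution of \eqref{Eq1} for $t\ge T_*$.

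This solution satisfies the linear equation
$$\partial_t(u-\overline u)=\divergence\big(\alpha\nabla(u-\overline u)\big),\qquad\alpha:=\frac{a(u)}{\sqrt{b(u)^2+|\nabla u|^2}}\ge c.$$
Hence
\begin{equation}\label{Energy}
\frac{d}{dt}\|u-\overline u\|_{L^2}^2\le-2\lambda_1\Big(\min_B\alpha\Big)\|u-\overline u\|_{L^2}^2.
\end{equation}
By \eqref{Energy} and interpolation, $\|u-\overline u\|_{C^1}\le Ce^{-ct}$, and so $\alpha\ge1/\phi(\rho_\infty)-Ce^{-ct}$. Using \eqref{Energy} again, we obtain
$$\|u-\overline u\|_{L^2}\le Ce^{-\lambda_1t/\phi(\rho_\infty)}.$$
Interior estimates for the linear equation give the same rate in every $C^k$ norm.
\end{proof}

\section{Proof of Theorem~\ref{Th3}}\label{Sec4}

Our ambient space consists of a thin cylinder, followed by a much wider one. The initial surface encloses a narrow column whose volume lies mostly in the wide cylinder, where volume costs little area. We will see that this volume drains into the thin cylinder faster than it can flatten there.

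\smallskip
We let $\S_+$ and $\S_-$ be the northern and southern hemispheres, and $c_n$ denote positive constants depending only on $n$. We use four parameters $\alpha$, $R$, $m$, and $\ell$, chosen in this order.

\smallskip
Given $\alpha\in(0,\pi/2)$, we choose a smooth function $f\ge0$ on $\S^n$ with mean value $3/4$, which is a nonincreasing function of the distance to the north pole and is supported in the polar cap of radius $\alpha$. We let $P:=|\S^{n-1}|\sin^{n-1}\alpha$ be the perimeter of this cap and $K:=\max f\ge3/2$. Given $R\ge K$, we choose a smooth, nondecreasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $R$ on $[1,\infty)$, and we set
$$\phi(r):=\chi\big((r-\ell)/m\big).$$
We fix $m$ so large that $|\phi'^2-\phi\phi''|\le\epsilon$. We take $r_-:=0$ and we define $r_+$ by $L=V(r_+)=K\ell$. With $s_1:=V(\ell+m)+1$, we have $s_1\le9\ell/8<L$ for large $\ell$. Moreover,
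$$a=b=1\ \text{ on }[0,\ell]\qquad\text{and}\qquad a=R^n,\ \ b=R^{n+1}\ \text{ on }[s_1-1,L].$$
We set $u_0:=\ell f$ and $u(t):=S_tu_0$. By \eqref{Area} and the coarea formula, the initial area satisfies
\begin{equation}\label{InitArea}
|M_{\rho_0}|\le R^n|\S^n|+P\Big(s_1+\frac{K\ell}{R}\Big)\le3P\ell
\end{equation}
for large $\ell$.

\begin{step}\label{St41}
For every $t\ge0$, $u(t)$ is a nonincreasing function of the distance to the north pole.
\end{step}

\begin{proof}[Proof of Step~\ref{St41}]
By Step~\ref{St23}, it suffices to prove this for the solution of \eqref{Visc} with $\varepsilon>0$ and initial value $u_0$. By uniqueness, this solution has the form $U(x_{n+1},t)$. Its derivative $x_1\,\partial_{x_{n+1}}U$ along the Killing field $x_1\partial_{n+1}-x_{n+1}\partial_1$ solves the linearized equation, vanishes on $\{x_1=0\}$, and is initially nonnegative on $\{x_1>0\}$. By the maximum principle, it remains nonnegative there.
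\end{proof}

\begin{step}\label{St42}
If $R$ is large with respect to $K$, and $\ell$ is large with respect to the other parameters, then there exists $t>0$ such that $u(t)>\ell$ a.e.\ in $\S_+$.
\end{step}

\begin{proof}[Proof of Step~\ref{St42}]
Suppose that there is no such time. By Step~\ref{St41}, we then have $u(t)\le\ell$ a.e.\ in $\S_-$ for all $t\ge0$. We fix $\zeta\in C_c^\infty(\S_-,[0,1])$, depending only on $n$, such that $\int_{\S_-}(1-\zeta)\le|\S^n|/16$. We apply \eqref{Entropy} with $\varepsilon=0$ and $\eta=\zeta(x)$. Since $|\Psi(s,\nu_u,d\eta)|\le a\,\nu_u^0|\nabla\zeta|$ and $a(u)=1$ in $\S_-$, we obtain from \eqref{Horiz} that
$$\int_{\S^n}u(t)\,\zeta\le t\int_{\S^n}|\nabla\zeta|.$$
Hence, for $t\le t_1:=\ell\,|\S^n|\big/\big(16\int|\nabla\zeta|\big)$, we have $\int_{\S_-}u(t)\le\ell\,|\S^n|/8$. By conservation of volume, $\int_{\S_+}u(t)\ge5\ell\,|\S^n|/8$. The function $w:=(u(t)-s_1)_+$ therefore satisfies $\int w\ge\ell\,|\S^n|/16$. As it vanishes in $\S_-$, Poincar\'e's inequality gives
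\begin{equation}\label{St42Eq1}
|Dw|(\S^n)\ge c_n\ell\qquad\forall t\le t_1.
\end{equation}
We now choose a smooth function $\eta=\eta(s)$ such that $\eta=0$ on $[0,s_1-1]$, $0\le\eta'\le1$, and $\eta'=1$ on $[s_1,L]$. Then
$$\Psi(s,\nu_u,d\eta)=a\,\eta'\frac{|\nu_u'|^2}{|\nu_u|_s}\ge R^n\eta'\big(|\nu_u'|-R^{n+1}\nu_u^0\big).$$
By \eqref{Horiz} and \eqref{St42Eq1}, for large $\ell$ and almost every $t\le t_1$,
$$\int\Psi(s,\nu_u,d\eta)\,d\mu_u\ge R^n|Dw|(\S^n)-R^{2n+1}|\S^n|\ge c_nR^n\ell.$$
Applying \eqref{Entropy} on $[0,t_1]$, we obtain
$$c_nR^n\ell^2\le[\eta,u_0]\le\frac12\int_{\S^n}u_0^2\le K\ell^2\,|\S^n|,$$
which is false when $R$ is large with respect to $K$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{Th3}]
Let $t$ be given by Step~\ref{St42}. The function $v:=\min(u(t),\ell)$ equals $\ell$ in $\S_+$, and its mean value is at most $3\ell/4$. By Poincar\'e's inequality, $|Dv|(\S^n)\ge c_n\ell$. Since $\phi=1$ for $s\le\ell$, it follows from \eqref{Area} and \eqref{InitArea} that
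$$|M_{S_t\rho_0}|\ge|Dv|(\S^n)\ge\frac{c_n}{3P}\,|M_{\rho_0}|.$$
As $n\ge2$, we have $P\to0$ when $\alpha\to0$. It thus suffices to choose $\alpha$ at the start so small that $c_n/(3P)>\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKR} B. Andreianov, K. H. Karlsen, and N. H. Risebro, {\it A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux}, Arch. Ration. Mech. Anal. {\bf 201} (2011), 27--86.

\bibitem{ACM1} F. Andreu, V. Caselles, and J. M. Maz\'on, {\it A strongly degenerate quasilinear equation: the parabolic case}, Arch. Ration. Mech. Anal. {\bf 176} (2005), 415--453.

\bibitem{ACM2} F. Andreu, V. Caselles, and J. M. Maz\'on, {\it The Cauchy problem for a strongly degenerate quasilinear equation}, J. Eur. Math. Soc. {\bf 7} (2005), 361--393.

\bibitem{AC1} B. Andrews and J. Clutterbuck, {\it Time-interior gradient estimates for quasilinear parabolic equations}, Indiana Univ. Math. J. {\bf 58} (2009), 351--380.

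\bibitem{AC2} B. Andrews and J. Clutterbuck, {\it Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE {\bf 6} (2013), 1013--1024.

\bibitem{BNO} G. Bellettini, M. Novaga, and G. Orlandi, {\it Eventual regularity for the parabolic minimal surface equation}, arXiv:1401.6806.

\bibitem{BDP} M. Bertsch and R. Dal Passo, {\it Hyperbolic phenomena in a strongly degenerate parabolic equation}, Arch. Rational Mech. Anal. {\bf 117} (1992), 349--387.

\bibitem{CCCSS} J. Calvo, J. Campos, V. Caselles, O. S\'anchez, and J. Soler, {\it Qualitative behavior for flux-saturated mechanisms: traveling waves, waiting time and smoothing effects}, arXiv:1402.1679.

\bibitem{Cant} D. Cant, {\it A curvature flow and applications to an isoperimetric inequality}, preprint, 2016.

\bibitem{CT} M. G. Crandall and L. Tartar, {\it Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. {\bf 78} (1980), 385--390.

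\bibitem{Fed} H. Federer, {\it Geometric measure theory}, Springer, New York, 1969.

\bibitem{Giu} E. Giusti, {\it Minimal surfaces and functions of bounded variation}, Birkh\"auser, Basel, 1984.

\bibitem{GL} P. Guan and J. Li, {\it A mean curvature type flow in space forms}, Int. Math. Res. Not. IMRN (2015), no. 13, 4716--4740.

\bibitem{GLW} P. Guan, J. Li, and M.-T. Wang, {\it A volume preserving flow and the isoperimetric problem in warped product spaces}, Trans. Amer. Math. Soc. {\bf 372} (2019), 2777--2798.

\bibitem{Kru} S. N. Kruzhkov, {\it First order quasilinear equations in several independent variables}, Mat. Sb. {\bf 81} (1970), 228--255.

\bibitem{Kuz} N. N. Kuznetsov, {\it Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation}, USSR Comput. Math. Math. Phys. {\bf 16} (1976), 105--119.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, {\it Linear and quasilinear equations of parabolic type}, American Mathematical Society, Providence, 1968.

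\bibitem{LPT} P.-L. Lions, B. Perthame, and E. Tadmor, {\it A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc. {\bf 7} (1994), 169--191.

\bibitem{PS} B. Perthame and P. E. Souganidis, {\it Dissipative and entropy solutions to non-isotropic degenerate parabolic balance laws}, Arch. Ration. Mech. Anal. {\bf 170} (2003), 359--370.

\bibitem{Por} M. Portilheiro, {\it Weak solutions for equations defined by accretive operators I}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 133} (2003), 1193--1207.

\bibitem{Vet} J. V\'etois, {\it Convergence result and blow-up examples for the Guan--Li mean curvature flow on warped product spaces}, Comm. Anal. Geom. {\bf 29} (2021); arXiv:1705.10839.

\bibitem{YW} T. Yamada and S. Watanabe, {\it On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. {\bf 11} (1971), 155--167.

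\end{thebibliography}

\end{document}
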